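\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Ak}{\mathcal{A}_k}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\dep}{\mathrm{depth}}
\newcommand{\Sin}{\Sigma_{\mathsf{in}}}
\newcommand{\Sout}{\Sigma_{\mathsf{out}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\qhead}[1]{\medskip\noindent\emph{#1}}

\title{Cutoffs for Local Problems\\ on Graphs of Bounded Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Cutoffs for Local Problems on Graphs of Bounded Pathwidth}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the distributed complexity of locally checkable labeling problems
on minor-closed graph classes of bounded pathwidth. Grunau, Rozho\v{n} and
Brandt (2022) have shown that on trees no such problem has complexity between
$\omega(1)$ and $o(\log^* n)$. Chang (2024) has conjectured the same gap for
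every proper minor-closed class. For pathwidth $k$ he proved a gap that ends
at $o((\log^* n)^{1/k})$.

We prove the conjectured gap for all classes of bounded pathwidth, for
deterministic and for randomized algorithms. The proof is phrased in the
reduction-and-finiteness terms used for cutoffs in token-passing systems.
We also show that solvability in $O(\log^* n)$ rounds is
decidable on these classes. Finally, we conclude that every problem on such a
class has complexity $O(1)$, has complexity $\Theta(\log^* n)$, or needs
polynomially many rounds.
\end{abstract}

\section{Introduction}

Many tasks in a network ask for a labeling whose correctness every node can
confirm by inspecting a small neighborhood. Colorings and maximal independent
sets are examples. Such tasks are called \emph{locally checkable labeling
problems} (LCLs)~\cite{NS95}. Their complexity in the \textsf{LOCAL}
model~\cite{Linial92} is the number of communication rounds needed on networks
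with $n$ nodes.

Not every function is the complexity of an LCL. There are \emph{gaps}: an
algorithm that is fast enough can be turned into one that is much faster. A gap
can often be read as a \emph{cutoff}, in the sense that a fast algorithm for
one sufficiently large network size already yields a fast algorithm for all
sizes. Which gaps exist depends on the topologies that are allowed.

\head{Previous Results.}
On paths, the only complexities are $O(1)$, $\Theta(\log^* n)$ and
$\Theta(n)$~\cite{NS95,CKP19}, and one can decide which of them a given problem
has~\cite{BBCORS19}. The gap between $\omega(1)$ and $o(\log^* n)$ extends to
trees and to oriented grids~\cite{GRB22}. It fails on general graphs of bounded
degree, where $\Theta(\log\log^* n)$ and many other complexities
occur~\cite{BHKLOS18}.

Chang~\cite[Conjecture~1]{Chang24} proposes a list of the possible complexities
for every proper minor-closed class. None of his lists has an entry between
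$\omega(1)$ and $o(\log^* n)$. He divides the classes of bounded pathwidth into
families $\mathcal{A}_0,\mathcal{A}_1,\dots$, where $\Ak$ contains the class of
all graphs of pathwidth at most $k$. For classes in $\Ak$, $k\geq1$, he proves
two gaps. The first lies between $\omega(1)$ and $o((\log^* n)^{1/k})$. The
second, for deterministic algorithms, lies between $\omega(\log^* n)$ and
$o(n^{1/k})$. See Table~\ref{tab:results}.

\begin{table}[b]
\centering
\begin{tabular}{l|c|c}
 & known~\cite{Chang24} & this paper\\ \hline
can be sped up to $O(1)$ & $o((\log^* n)^{1/k})$ & $o(\log^* n)$\\
$O(\log^* n)$ is decidable & -- & yes\\
$o(n^{1/k})$ implies $O(\log^* n)$ & deterministic & also randomized
\end{tabular}
\caption{LCLs on a class in $\Ak$.}\label{tab:results}
\end{table}

\head{Questions.}
The first gap agrees with the conjecture only for $k=1$. Its exponent has a
simple cause. The proof applies Ramsey's theorem to all identifiers that a node
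sees in $T$ rounds, and there can be $T^k$ of them. The proof for trees avoids
this loss by round elimination, which relies on the absence of short cycles.

\qhead{Question 1.} On a class of bounded pathwidth, can every
$o(\log^* n)$-round algorithm be sped up to $O(1)$ rounds?

\medskip\noindent
Chang points out that his proof of the second gap gives no procedure that tells
on which side of the gap a problem lies. On grids no such procedure
exists~\cite{Brandt17}.

\qhead{Question 2.} Given an LCL and a class of bounded pathwidth, can one
decide whether the problem is solvable in $O(\log^* n)$ rounds?

\medskip\noindent
Finally, the conjecture covers randomized algorithms as well.

\qhead{Question 3.} Is the conjectured list for $\Ak$ correct below $n^{1/k}$,
both with and without randomness?

\head{Our contributions.}
All three answers are positive.

\qhead{Answer to Question 1.}
Our main result (Theorem~\ref{thm:gap}) establishes the conjectured gap for
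every class of bounded pathwidth, in the form of a cutoff. Suppose the
pathwidth is at most $p$, and that for one sufficiently large $N$ there is an
algorithm, possibly randomized, with at most $\log^* N/(42(p+1)^3)$ rounds.
Then the problem has a deterministic $O(1)$-round algorithm.

\qhead{Answer to Question 2.}
From the problem and the forbidden minors of the class we compute a bound on
the size of the instances that have to be examined
(Theorem~\ref{thm:decide}). Hence solvability in $O(\log^* n)$ rounds is
decidable.

\qhead{Answer to Question 3.}
Below $n^{1/k}$ the only complexities are $O(1)$ and $\Theta(\log^* n)$, and
randomness does not help (Theorem~\ref{thm:tri}). Given the first answer, this
is a short consequence of known results.

\medskip\noindent
We do not settle the conjectured gap for classes of unbounded pathwidth, and we
make no claim about the part of the conjecture above $n^{1/k}$.

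\qhead{Technical contributions relative to previous work.}
We borrow the terminology and layout of Section~\ref{sec:method} from Aminof et al.~\cite{AJKR14}. They obtain
cutoffs for token-passing systems from two properties. \emph{Reduction} lets
one replace the topology by a contraction around a few distinguished vertices.
\emph{Finiteness} says that there are only finitely many such contractions,
and it holds once the nesting depth of the specification is bounded. Our proofs
resemble this plan, though we use none of their theorems. Our analogue of nesting depth is a feature
of the topology: it is the pathwidth of a ball around a vertex, and both main
proofs are organized by it.

The main new ingredient is the choice of the distinguished vertices
(Theorem~\ref{thm:anchor}). Every vertex selects a nearby \emph{anchor} such
that a ball of radius $T$, however many vertices it has, uses only $O(T)$
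anchors. The selection takes constant time and therefore cannot break symmetry.
It works because long shortest paths are funneled through small separators.
The Ramsey argument of Naor and Stockmeyer~\cite{NS95} is then applied to the
anchors alone.

For decidability we pump and cut the topology as Chang and Pettie~\cite{CP19}
do on trees. What is new is a way to place the cuts in graphs with cycles
(Lemma~\ref{lem:select}), such that $p+1$ stages of cutting leave only
components of bounded size.

\section{Definitions and Existing Results}

Write $[k]$ for $\{1,\dots,k\}$. Graphs are finite and simple. The \emph{ball}
$B(v,t)$ is the set of vertices at distance at most $t$ from $v$, and also the
subgraph they induce. If degrees are at most $\Delta\geq 3$, it has at most
$\Delta^{t+1}$ vertices.

\subsection{Topologies}

A \emph{path decomposition} of a graph is a sequence of vertex sets, called
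\emph{bags}, such that every vertex lies in a non-empty interval of bags and
every edge lies within some bag. The \emph{pathwidth} $\pw(G)$ is the least $p$
for which there is a path decomposition with bags of size at most $p+1$. The
\emph{depth} of a vertex $v$ at scale $s$ is
\[ \dep_s(v):=\pw(B(v,s)). \]

Throughout, $\G$ is a minor-closed class of graphs of pathwidth at most $p$. It
is given by finitely many forbidden minors~\cite{RS04}. One of them is a forest
$F$, and one may take $p=|V(F)|$~\cite{BRST91}.

\head{The families $\Ak$.}
Let $T_{1,s}$ be a path with $s$ vertices, rooted at one end. Obtain
$T_{k+1,s}$ from $T_{1,s}$ by joining each vertex to the root of its own copy
of $T_{k,s}$. For $k\geq1$, a minor-closed class is in $\Ak$ if it contains
$T_{k,s}$ for all $s$, but not $T_{k+1,s}$ for all $s$. The classes in
$\mathcal{A}_0$ exclude a path, and every solvable LCL has complexity $O(1)$ on
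them. These families partition the minor-closed classes of bounded
pathwidth~\cite{Chang24}.

\subsection{Problems and Algorithms}

\head{LCLs.}
An LCL $\Pi$ consists of a degree bound $\Delta\geq3$, a radius $r\geq1$,
finite alphabets $\Sin$ and $\Sout$, and a set of \emph{allowed} labeled balls
of radius $r$. An \emph{instance} is a graph of maximum degree at most $\Delta$
whose vertices carry labels from $\Sin$. A \emph{solution} adds labels from
$\Sout$ such that every ball $B(x,r)$ is allowed. We say that $\Pi$ is
\emph{solvable on $\G$} if every instance in $\G$ has a solution.

\head{Algorithms.}
Every vertex knows the number $n$ of vertices. In a $T$-round algorithm the
output of $v$ is a function of $B(v,T)$ and the data stored there. (This
differs from counting communication rounds by at most one.) In a
\emph{deterministic} algorithm the vertices have distinct identifiers from a
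range $[n^{O(1)}]$. In a \emph{randomized} algorithm they have independent
random strings, and the output must be a solution with probability at least
$1-1/n$. An algorithm \emph{on $\G$} has to work only for instances in $\G$.

\subsection{Rules}

A \emph{$t$-coloring} gives different colors to distinct vertices at distance
at most $2t$. With $\Delta^{2t+1}$ colors, every partial $t$-coloring extends
greedily to a total one. For constant $t$, a $t$-coloring with that many colors
can be computed in $O(\log^* n)$ rounds~\cite{Linial92}.

A \emph{rule} of radius $T$ with $\nu$ colors is a function from balls
$B(v,T)$, with input labels and with colors from $[\nu]$, to $\Sout$. It is
\emph{sound} on an instance if, for every vertex $x$ and every injective
coloring of $B(x,T+r)$, the labels that it assigns to $B(x,r)$ are allowed.
The next lemma is a local form of the derandomization in~\cite{CKP19}.

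\begin{lemma}\label{lem:rule}
Let $N$ be sufficiently large in terms of $\Pi$, and let $T\leq(\log^*N)^2$.
Suppose a deterministic or randomized $T$-round algorithm solves $\Pi$ on the
$N$-vertex instances in $\G$. Then some rule of radius $T$ with
$\nu=\lfloor\log N\rfloor\geq\Delta^{2T+2r+1}$ colors is sound on all instances
in $\G$ with at least $N$ vertices.
\end{lemma}

\begin{proof}
The inequality holds for large $N$, and so does
$h:=\Delta^{T+r+1}\leq\log\log N$. A ball $B(x,T+r)$ of an instance with at
least $N$ vertices lies in an induced sub-instance with exactly $N$ vertices,
which belongs to $\G$. So a deterministic algorithm is a sound rule when the
colors are used as identifiers.

For a randomized algorithm, draw one random string for each color. On a fixed
injectively colored ball the resulting rule fails with probability at most
$1/N$. There are at most $h\,2^{h^2}(|\Sin|\nu)^h<N$ such balls. Hence some
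choice of strings works for all of them. \qed
\end{proof}

\head{Existing Results.}
We use the following three theorems.

\begin{theorem}[\cite{ER52}]\label{thm:ramsey}
There is a constant $c_0$ with the following property. If
$\log^*\nu\geq m+\log^*m+\log^*q+c_0$, then for every map from the $m$-subsets
of $[\nu]$ to a set of size $q$ there is a set of $2m$ elements on whose
$m$-subsets the map is constant.
\end{theorem}

\begin{theorem}[\cite{Chang24}]\label{thm:chang}
Let $\G\in\Ak$ with $k\geq1$, and fix $\Delta$. Balls of radius $t$ in
instances from $\G$ have $O(t^k)$ vertices. Every LCL of deterministic
complexity $o(n^{1/k})$ on $\G$ has deterministic complexity $O(\log^*n)$ on
$\G$.
\end{theorem}

\begin{theorem}[\cite{RG20}]\label{thm:lll}
Consider $n$ events over independent finite random variables. Suppose each has
probability at most $\pi$ and shares variables with at most $d$ others, where
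$e\pi d\leq1/2$. Then an assignment that avoids all events can be computed
deterministically in $\log^{O(1)}n$ rounds on the dependency graph.
\end{theorem}

\section{Method for Proving the Gap below $\log^* n$}\label{sec:method}

A graph is \emph{ordered} if its vertices are linearly ordered. An algorithm
obtains an order by comparing identifiers. We give two conditions on a class
under which the values of the identifiers can be dispensed with, so that only
their order matters.

\head{Anchorings.}
An \emph{anchoring of reach $f$} assigns to every vertex $u$ of every ordered
instance in $\G$ a vertex $a(u)\in B(u,f)$, its \emph{anchor}. The assignment
may depend only on the isomorphism type of the ordered ball $B(u,f)$. The
\emph{rank} of $u$ is its position among the vertices that have the anchor
$a(u)$. Ranks are at most $\Delta^{f+1}$, and a vertex is determined by its
anchor and its rank.

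\head{The contraction.}
Informally, the contraction at $v$ records what $v$ sees if all vertices with
the same anchor share one identifier, of which only the relative order is
known. Formally, the \emph{$T$-contraction at $v$} is the isomorphism type of
the ball $B(v,T)$ with its center and its input labels, in which every vertex
$u$ is also labeled by a pair $(i,k)$. Here $k$ is the rank of $u$, and $a(u)$
is the $i$-th smallest among the anchors of the vertices of $B(v,T)$.

\medskip\noindent
Suppose that for every $t\geq1$ we have an anchoring $a_t$ of reach $f(t)$. Let
$c$ be a positive integer.

\head{\textsc{reduction} property (with constant $c$).}
The vertices of any ball of radius $t$ have at most $ct$ distinct anchors under
$a_t$.

\head{\textsc{finiteness} property.}
$\log^*f(t)=o(t)$.

\medskip\noindent
The first property limits the number of identifiers that matter to a vertex.
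The second limits the number of contractions.

\begin{theorem}[\textsc{reduction} and \textsc{finiteness} give a cutoff]
\label{thm:method}
Let $\Pi$ be solvable on $\G$, and suppose $\G$ has anchorings with both
properties. Then there is $N_0$ such that the following holds. If, for some
$N\geq N_0$, a deterministic or randomized algorithm solves $\Pi$ on the
$N$-vertex instances in $\G$ in at most $\log^*N/(2c)$ rounds, then $\Pi$ has a
deterministic $O(1)$-round algorithm on $\G$.
\end{theorem}

\begin{proof}
We may assume that the algorithm takes exactly
$T=\lfloor\log^*N/(2c)\rfloor$ rounds, so $T$ is large when $N_0$ is. Let $A$
be the rule from Lemma~\ref{lem:rule}, with $\nu$ colors. Put $t=T+r$ and
$m=ct$. Use the anchoring $a_t$, and write $f=f(t)$ and $F=\Delta^{f+1}$. Put
$\nu'=\lfloor\nu/F\rfloor$, and identify $[\nu']\times[F]$ with a set of
colors.

By \textsc{reduction}, the pairs in a $T$-contraction come from
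$[m]\times[F]$. So the number $\kappa$ of $T$-contractions is at most
\[
\Delta^{T+1}\cdot2^{\Delta^{2T+2}}\cdot(|\Sin|\,mF)^{\Delta^{T+1}}.
\]
By \textsc{finiteness}, $\log^*F$ and $\log^*\kappa$ are $o(T)$. Since
$\log^*\nu\geq2cT-O(1)$, also $\log^*\nu'\geq2cT-O(1)$.

Let $\gamma$ be a contraction and $Z=\{z_1<\dots<z_m\}\subseteq[\nu']$. Write
$A(\gamma,Z)$ for the output of $A$ when the vertex of $\gamma$ labeled $(i,k)$
has color $(z_i,k)$. Map $Z$ to the function $\gamma\mapsto A(\gamma,Z)$. This
map has $q\leq|\Sout|^\kappa$ values, and
\[ m+\log^*m+\log^*q+c_0=cT+o(T)\leq\log^*\nu' \]
for large $N_0$. By Theorem~\ref{thm:ramsey} there are a set $Y$ of size $2m$
and a function $\bar A$ such that $A(\gamma,Z)=\bar A(\gamma)$ for all $\gamma$
and all $m$-subsets $Z$ of $Y$.

The new algorithm is as follows. If $n<N$, every component is gathered and
solved in $N$ rounds. Otherwise every vertex $v$ computes its $T$-contraction
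$\gamma_v$ from $B(v,T+3f)$ and outputs $\bar A(\gamma_v)$. As $N$ is fixed,
this takes $O(1)$ rounds.

For correctness, let $n\geq N$ and fix a vertex $x$. The vertices of $B(x,t)$
have at most $m$ anchors. Map these, in increasing order, into the $m$ smallest
elements of $Y$. Color each $u\in B(x,t)$ by the image of its anchor paired
with its rank. This coloring is injective, so $A$ labels $B(x,r)$ in an allowed
way. Now take $v\in B(x,r)$. Complete the images of the anchors of $B(v,T)$ to
an $m$-set $Z$ by adding elements from the upper half of $Y$. The output of $A$
at $v$ is $A(\gamma_v,Z)=\bar A(\gamma_v)$. So the new algorithm gives $B(x,r)$
the same allowed labeling. \qed
\end{proof}

\section{The Gap for Classes of Bounded Pathwidth}\label{sec:gap}

Question 1 is answered by the next theorem.

\begin{theorem}\label{thm:gap}
Let $\G$ have pathwidth at most $p$, and let $\Pi$ be solvable on $\G$. There
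is $N_0$ such that, if for some $N\geq N_0$ a deterministic or randomized
algorithm solves $\Pi$ on the $N$-vertex instances in $\G$ in at most
$\log^*N/(42(p+1)^3)$ rounds, then $\Pi$ has deterministic complexity $O(1)$ on
$\G$.
\end{theorem}

\begin{corollary}
On a minor-closed class of bounded pathwidth, no LCL has deterministic or
randomized complexity between $\omega(1)$ and $o(\log^*n)$.
\end{corollary}

In view of Theorem~\ref{thm:method}, it remains to construct the anchorings.

\begin{theorem}[Reduction and finiteness]\label{thm:anchor}
A class of pathwidth at most $p$ has anchorings with the \textsc{reduction}
property for $c=21(p+1)^3$ and with the \textsc{finiteness} property.
\end{theorem}

\paragraph{Proof Idea.}
Suppose a vertex has depth $j$ at a small scale and still has depth $j$ at a
much larger scale. Then the vertices of depth $j$ around it form a tube. The
tube may be very thick, but it is crossed by separators of size at most $p+1$
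at every step. Each vertex follows a shortest path far into the tube and takes
a vertex from the middle of this path as its anchor. All these paths cross the
same two pairs of separators, so between them they run along only $O(p^2)$
routes. Each route contributes $O(t)$ anchors.

\head{Layers.}
The tube is described by the following lemma, which is used again in
Section~\ref{sec:decide}. Put $g(s)=2(p+1)\Delta^{s+1}$.

\begin{lemma}\label{lem:layer}
Let $j\leq p$ and $\dep_{R+s}(u)\leq j$. There are a map
$\lambda:B(u,R)\to\mathbb{Z}$ with $\lambda(u)=0$, and sets $D_i$
$(i\in\mathbb{Z})$ of at most $p+1$ vertices each, such that:
\begin{enumerate}
\item[(a)] the values of $\lambda$ at adjacent vertices differ by at most $1$;
\item[(b)] if $vv'$ is an edge with $\lambda(v)=i-1$ and $\lambda(v')=i$, then
$v'\in D_i$;
\item[(c)] each \emph{layer} $\lambda^{-1}(i)$ has at most $g(s)$ vertices $v$
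with $\dep_s(v)\geq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a path decomposition of $B(u,R+s)$ with non-empty bags of size at most
$j+1$. Let $D_0$ be its first bag. Let $D_{i+1}$ be the first bag after $D_i$
that is disjoint from $D_i$, as long as there is one. All other $D_i$ are
empty. Since each vertex lies in an interval of bags, the $D_i$ are pairwise
disjoint.

Let $C_i$ consist of the vertices that occur only in bags strictly between
$D_i$ and $D_{i+1}$ (for the last chosen bag, only in bags after it). The sets
$D_i$ and $C_i$ partition the ball. Every bag from $D_i$ to $D_{i+1}$ is
contained in $D_i\cup C_i\cup D_{i+1}$. So (a) and (b) hold if $\lambda$ has
the value $i$ on $D_i\cup C_i$.

Every bag that meets $C_i$ also meets $D_i$. Hence $C_i$ is empty or has
pathwidth at most $j-1$. If $v\in C_i\cap B(u,R)$ has distance more than $s$
from $D_i\cup D_{i+1}$, then $B(v,s)\subseteq C_i$, and so $\dep_s(v)<j$. This
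gives (c). Finally, shift the indices so that $\lambda(u)=0$. \qed
\end{proof}

\head{Canonical paths.}
In an ordered graph, give the $i$-th smallest vertex the weight $2^i$. The
\emph{canonical path} between two vertices is the lightest among the shortest
paths between them. It is unique, because a shortest path with given ends is
determined by its vertex set. Which of two paths is lighter depends only on the
relative order of their vertices. Every subpath of a canonical path is
canonical, since otherwise it could be exchanged for a lighter one.

\head{Definition of the anchoring $a_t$.}
Put $s_0=0$, and for $j=0,\dots,p$ put
\begin{align*}
b_j&=g(s_j+2t), & \rho_j&=(4t+1)\,b_j, & L_j&=\rho_j+2t,\\
\rho'_j&=\rho_j+(2L_j+1)\,b_j, & s_{j+1}&=\rho'_j+s_j+4t.
\end{align*}
The \emph{level} of $u$ is the largest $j\in\{0,\dots,p\}$ with
$\dep_{s_j}(u)\geq j$. Let $H_j$ be the subgraph induced by the vertices $v$
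with $\dep_{s_j+2t}(v)\geq j$. If $u$ has level $j$, then
\begin{equation}\label{eq:level}
B(u,2t)\subseteq H_j\qquad\text{and}\qquad\dep_{s_{j+1}}(u)\leq j.
\end{equation}
The first statement holds because $B(v,s_j+2t)\supseteq B(u,s_j)$ for
$v\in B(u,2t)$. The second holds by the maximality of $j$, or by the bound on
the pathwidth if $j=p$.

Let $u$ have level $j$. If some vertex has distance exactly $\rho'_j$ from $u$
in $H_j$, let $P_u$ be the canonical path in $H_j$ from $u$ to the smallest
such vertex. Number its positions $0,\dots,\rho'_j$, and let $a_t(u)$ be the
vertex at position $\rho_j$. If there is no such vertex, let $a_t(u)$ be the
smallest vertex in the component of $u$ in $H_j$.

\head{Proof of Theorem~\ref{thm:anchor}.}
The level of $u$ and its anchor are determined by the ordered ball
$B(u,s_{p+1})$. So the reach is $f(t)=s_{p+1}$. Each $s_{j+1}$ is at most
exponential in $s_j+t$. Hence $\log^*f(t)\leq\log^*t+O(1)$ for fixed $p$ and
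$\Delta$, which is \textsc{finiteness}.

For \textsc{reduction}, fix a ball of radius $t$ and a level $j$. Let $U$ be
the set of vertices of level $j$ in the ball, and fix $u_0\in U$. By
(\ref{eq:level}), every $u\in U$ has distance at most $2t$ from $u_0$ in $H_j$.
In particular $U$ lies in one component of $H_j$. So the vertices for which
$P_u$ is undefined share one anchor.

By (\ref{eq:level}) we can apply Lemma~\ref{lem:layer} to $u_0$ with
$R=\rho'_j+2t$ and $s=s_j+2t$. Every layer has at most $b_j$ vertices of $H_j$.
Every path $P_u$ with $u\in U$ stays in $B(u_0,R)$ and starts in a layer
between $-2t$ and $2t$. We locate two vertices on it.
\begin{itemize}
\item The layers $-2t,\dots,2t$ contain at most $\rho_j$ vertices of $H_j$. So
$P_u$ has left them by position $\rho_j$. By (a) and (b), it contains a vertex
$y\in D_{-2t}\cup D_{2t+1}$ at a position at most $\rho_j$.
\item The vertex at position $\rho_j$ lies in a layer between $-L_j$ and $L_j$.
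These layers contain at most $(2L_j+1)b_j=\rho'_j-\rho_j$ vertices of $H_j$. So
$P_u$ leaves them after position $\rho_j$. Hence it contains a vertex
$y'\in D_{-L_j}\cup D_{L_j+1}$ at a position at least $\rho_j$.
\end{itemize}
There are at most $4(p+1)^2$ possible pairs $(y,y')$. The part of $P_u$ from
$y$ to $y'$ is the canonical path between them in $H_j$, so it does not depend
on $u$. The anchor $a_t(u)$ lies on this path, at distance $\rho_j-d(u,y)$ from
$y$, where $d$ is the distance in $H_j$. Since $|d(u,y)-d(u_0,y)|\leq2t$, there
are at most $4t+1$ possibilities for it.

Summing over the $p+1$ levels, the ball has at most
\[ (p+1)\bigl(4(p+1)^2(4t+1)+1\bigr)\leq21(p+1)^3\,t \]
anchors. \qed

\section{A Computable Cutoff for $O(\log^* n)$}\label{sec:decide}

We turn to Question 2.

\begin{theorem}\label{thm:decide}
Given $\Pi$ and the forbidden minors of a class $\G$ of bounded pathwidth, one
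can compute numbers $t^*$ and $T^*$ such that the following are equivalent.
\begin{enumerate}
\item[(i)] $\Pi$ has an $O(\log^*n)$-round algorithm on $\G$, deterministic or
randomized.
\item[(ii)] Some rule of radius $T^*$ with $\Delta^{2t^*+1}$ colors produces a
solution on every $t^*$-colored instance in $\G$ with at most
$\Delta^{T^*+r+1}$ vertices.
\end{enumerate}
In particular, (i) is decidable.
\end{theorem}

Condition (ii) concerns finitely many rules and finitely many instances, so it
can be checked. It implies (i) for any $t^*$ and $T^*$. Indeed, if the rule
failed at a vertex $x$ of some $t^*$-colored instance in $\G$, it would also
fail in the sub-instance $B(x,T^*+r)$. So it suffices to compute a
$t^*$-coloring and apply the rule.

For the rest of the section assume (i). Then $\Pi$ is solvable on $\G$. By
Lemma~\ref{lem:rule}, fix $N$ and a rule $A$ of radius $T$, with at least
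$\Delta^{2T+2r+1}$ colors, that is sound on all instances in $\G$ with at least
$N$ vertices. We have no bound on $T$ or $N$. We construct a new rule whose
radius does not depend on them.

\paragraph{Proof Idea.}
A long thin part of the instance can be pumped without changing its type. After
pumping it is much longer than $T$, so $A$ can label its middle without seeing
the rest. We commit to these labels and cut the instance there. The two long
ends that arise exist only in the memory of a single vertex. After the $j$-th
stage of cutting, large components survive only where the depth is at least
$j$. After $p+1$ stages all components are small.

\head{Pieces.}
A \emph{marked instance} is an instance in which some vertices have a color and
some are \emph{committed} to an output label. Its solutions must respect the
commitments. A \emph{piece} is a marked instance with a left and a right list
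of \emph{ports}. A port is a vertex, and each of its occurrences in a list
stands for a missing edge that counts towards the degree bound.

The product $UV$ joins the $i$-th right port of $U$ to the $i$-th left port of
$V$, for all $i$. A piece \emph{occurs} in a marked instance if the latter is
obtained by joining all its ports to vertices of a disjoint remainder. The next
lemma is the classical composition theorem for monadic second-order logic
(MSO), in the form we need.

\begin{lemma}\label{lem:types}
For every $\beta$ there is an equivalence $\equiv$ on the pieces with at most
$\beta$ ports on each side, with the following properties.
\begin{enumerate}
\item[(a)] A bound $\kappa(\beta)$ on the number of classes is computable from
$\beta$, $\Pi$ and $\G$.
\item[(b)] If $U\equiv U'$, their lists have the same lengths, and
$UV\equiv U'V$.
\item[(c)] If $U\equiv U'$, replacing an occurrence of $U'$ by $U$ preserves
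membership in $\G$. Moreover, every labeling of $U'$ has a substitute labeling
of $U$ such that this replacement always turns solutions into solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
View a piece as a structure with a constant for each port, and with predicates
for input labels and commitments. Colors are ignored. Being a solution is
expressed by a first-order sentence, of quantifier rank $q_0$ say. Membership
in $\G$ is expressed in MSO by excluding the forbidden minors. Let
$q\geq q_0+|\Sout|$ be at least the rank of the latter sentence. Put
$U\equiv U'$ if their lists have the same lengths and they satisfy the same MSO
sentences of rank $q$.

The number of types of a given rank has a computable bound. When structures are
combined by disjoint union and by adding edges between constants, the type of
the result is determined by the types of the parts~\cite{Makowsky04}. This
gives (a), (b) and the first half of (c). Since $q\geq q_0+|\Sout|$, every
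labeling of $U'$ is matched by a labeling of $U$ with the same type of rank
$q_0$. This gives the second half. \qed
\end{proof}

\head{Tiles and skeletons.}
A \emph{tile} is a non-empty marked instance with a single list of ports such
that:
\begin{enumerate}
\item[(T1)] its colors form a partial $(T+r)$-coloring;
\item[(T2)] every colored vertex has distance more than $T+r$ from all ports;
\item[(T3)] if $v$ is committed, then $B(v,T)$ is fully colored and $A$ outputs
the committed label at $v$.
\end{enumerate}
A \emph{skeleton} $K$ is a multigraph whose vertices are tiles and whose edges
pair up all their ports. Its \emph{expansion} $K^*$ is the marked instance
obtained by joining the paired ports.

By (T2), joining ports of tiles preserves (T1) and (T3). So if $K^*$ belongs to
$\G$ and has at least $N$ vertices, then it has a solution: extend the coloring
greedily and apply $A$.

\head{Strips.}
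Let $K$ have maximum degree at most $d$, and let $b\geq1$. Put
\[ \ell=(2r+1)(\kappa(bd)+1)+1. \]
A \emph{strip} is a connected set of vertices of $K$, divided into $\ell$
non-empty layers of size at most $b$. Its edges must join equal or consecutive
layers, and only the first and the last layer may have neighbors outside.

To \emph{cut} a strip is to replace it by two non-adjacent tiles. The left tile
takes over the edges that leave the strip from the first layer. The right tile
takes over those that leave it from the last layer.

\begin{lemma}\label{lem:cut}
For every strip one can choose the two tiles, depending only on the strip, such
that the following holds. Suppose $K^*\in\G$, and $K'$ arises from $K$ by
cutting a non-empty family of disjoint strips. Then ${K'}^*$ belongs to $\G$
and has at least $N$ vertices. Every solution of ${K'}^*$ yields a solution of
$K^*$, in which each strip is labeled as a function of the labels of its two
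tiles and all other labels are kept.
\end{lemma}

\begin{proof}
The layers of a strip expand to pieces $S_1,\dots,S_\ell$ with at most $bd$
ports on each side. Among the products $S_1\cdots S_i$ with $i<\ell$ a positive
multiple of $2r+1$, two are equivalent. So $S_1\cdots S_\ell=UXV$, where
$UX\equiv U$ and $X$ consists of at least $2r+1$ layers. It follows that
$UX^mV\equiv UXV$ for all $m\geq1$.

Let $w=\max(N,3T+2r+1)$ and $Z=X^{2w+1}$. Extend the colors of $Z$ to a total
$(T+r)$-coloring. Keep the new colors only within distance $T$ of the middle
copy of $X$, and commit every vertex of that copy to the output of $A$. By
(T3), this agrees with the earlier commitments. The left tile is $UZ$ without
its right ports. The right tile is $ZV$ without its left ports.

These are tiles. A path from the middle copy to the outside of $Z$ crosses $w$
copies of $X$. So the newly colored vertices have distance more than $2T+2r$
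from everything outside $Z$, which gives (T1)--(T3) for them. The old colors
and commitments are protected by (T2).

The graph ${K'}^*$ is a subgraph of the one obtained from $K^*$ by replacing
each $UXV$ with $UX^{4w+2}V$. By Lemma~\ref{lem:types}(c) it belongs to $\G$.
It has at least $w\geq N$ vertices.

Now take a solution of ${K'}^*$. Let $G^+$ arise from $K^*$ by replacing each
$UXV$ with $UZV$. Label the part $UX^w$ as in the left tile, the part $X^wV$ as
in the right tile, and the middle copy by its commitments. A ball of radius $r$
in $G^+$ that meets no middle copy appears with the same labels in ${K'}^*$. A
ball that meets a middle copy lies inside $Z$. It cannot contain vertices on
both sides of that copy, because $X$ has at least $2r+1$ layers. So it appears
with the same labels in one of the two tiles.

Thus we have a solution of $G^+$. Forget the new commitments, and apply
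Lemma~\ref{lem:types}(c) to replace each $UZV$ by $UXV$. \qed
\end{proof}

\head{Choosing the strips.}
Say that a vertex of $K'$ \emph{stems from} itself if it was not replaced, and
from every vertex of its strip otherwise. A vertex $y$ of $K$ is
\emph{$(b,R)$-linear} if there is a map $\lambda:B(y,R)\to\mathbb{Z}$ that
changes by at most $1$ along edges and takes each value at most $b$ times. Put
\[ M=\ell\,(42\ell b^3+1),\qquad s=b\,(4M+1). \]

\begin{lemma}\label{lem:select}
Given an $s$-coloring of $K$, one can select disjoint strips such that, after
cutting them, every vertex that stems from a $(b,2s)$-linear vertex lies in a
component with at most $2s$ vertices. The number of rounds is bounded by a
computable function of $s$ and the number of colors.
\end{lemma}

\begin{proof}
A \emph{window} is a connected set $W$ of vertices of $K$, divided into layers
$W_1,\dots,W_m$ of size at most $b$, where $2\ell<m\leq4M+1$. Layers may be
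empty. Edges of $W$ must join equal or consecutive layers, and only $W_1$ and
$W_m$ may have neighbors outside $W$. The first $\ell$ and the last $\ell$
layers are the two halves of the \emph{rim}. The other layers form the
\emph{core}. Note that $|W|\leq s$.

Choose windows greedily. A window may be added if its rim is disjoint from all
chosen rims, and its core has at least $M$ vertices that lie in no chosen core.
A window that cannot be added never becomes addable later. So we process the
colors one after another, and let each vertex add windows that contain it for
as long as it can. Vertices of the same color do not interfere. At the end no
window can be added.

The selected strips are those connected components of half a rim that meet all
its $\ell$ layers. Let $K'$ be the result of cutting them.

\qhead{Cores are enclosed.}
Let $W$ be a chosen window. A strip of another window is connected and avoids
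the rim of $W$. So if it meets the core of $W$, it lies in the core. An uncut
component of half a rim misses some layer. So if it meets the layer next to the
core, it misses the outermost one.

Consider the vertices of $K'$ that stem from the core, the core-side tiles of
the strips of $W$, and the uncut components just described. They form a set
that no edge of $K'$ leaves. Hence every vertex that stems from a chosen core
lies in a component with at most $2s$ vertices.

\qhead{Linear vertices are in small components.}
Suppose $y$ is $(b,2s)$-linear with $\lambda(y)=0$, and that a vertex stemming
from $y$ lies in a component with more than $2s$ vertices. The vertices of $K$
from which this component stems form a connected set of size more than $M$,
which avoids all chosen cores. Take a connected subset $P$ of it with $y\in P$
and $|P|=M$. Then $|\lambda|<M$ on $P$.

Let $W^0$ be the component of $y$ among the vertices of $B(y,2s)$ with
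$|\lambda|\leq2M$. It has at most $s$ vertices, so all its neighbors lie in
$B(y,2s)$. Every chosen window that meets $W^0$ lies in $B(y,2s)$ as well. This
ball has at most $b(4s+1)\leq21b^2M$ vertices, and each chosen window
contributed $M$ new core vertices. So at most $21b^2$ chosen windows meet
$W^0$, and their rims have at most $42\ell b^3$ vertices in total.

Split each of the ranges $M+1,\dots,2M$ and $-2M,\dots,-M-1$ into
$42\ell b^3+1$ groups of $\ell$ consecutive values. In each range there is a
group whose layers in $W^0$ avoid all chosen rims. Restrict $W^0$ to these two
groups and the layers between them, and take the component of $y$. This is a
window. Its rim avoids all chosen rims, and its core contains $P$. So it could
still be added, a contradiction. \qed
\end{proof}

\head{Proof of Theorem~\ref{thm:decide}.}
Let $G\in\G$ be an instance. We build skeletons $K_0,\dots,K_{p+1}$ whose
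expansions are in $\G$. Every vertex of $K_j$ is simulated by a vertex of $G$,
its \emph{host}. We maintain the following, with constants $d_j,c_j,\sigma_j$
that are computable from $\Pi$ and $\G$ alone.
\begin{enumerate}
\item[(I1)] $K_j$ has maximum degree at most $d_j$, and hosts of adjacent
vertices have distance at most $d_j$. Every vertex of $G$ hosts at most $2^j$
vertices.
\item[(I2)] If $y$ lies in a component of $K_j$ with more than $c_j$ vertices,
then its host $h$ satisfies $\dep_{\sigma_j}(h)\geq j$.
\end{enumerate}
The skeleton $K_0$ is $G$, with every vertex as a tile. Take $d_0=\Delta$ and
$c_0=\sigma_0=0$.

Given $K_j$ with $j\leq p$, put $d=d_j$ and $b=2^jd_j\,g(\sigma_j)$. These
determine $\ell$ and $s$. Select strips by Lemma~\ref{lem:select} and cut them
by Lemma~\ref{lem:cut} to obtain $K_{j+1}$. Both tiles of a strip are hosted by
the host of one vertex of the strip. Then (I1) holds with
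$d_{j+1}=(2\ell b+1)d_j$. Put $c_{j+1}=\max(2s,c_j)$ and
$\sigma_{j+1}=(2s+1)d_j+\sigma_j$.

To prove (I2), take a vertex in a component of $K_{j+1}$ with more than
$c_{j+1}$ vertices, and let $h$ be its host. It stems from a vertex $y$ of
$K_j$ with the same host. By Lemma~\ref{lem:select}, $y$ is not
$(b,2s)$-linear. Cutting does not enlarge components, so the component of $y$
has more than $c_j$ vertices. Hence all its hosts have depth at least $j$ at
scale $\sigma_j$.

Suppose $\dep_{\sigma_{j+1}}(h)\leq j$. Lemma~\ref{lem:layer} gives a map
$\lambda$ on $B(h,(2s+1)d_j)$ with at most $g(\sigma_j)$ of these hosts in each
layer. Send a vertex of $B(y,2s)$ with host $h'$ to
$\lfloor\lambda(h')/d_j\rfloor$. By (I1), this map changes by at most $1$ along
edges, and it takes each value at most $2^jd_j\,g(\sigma_j)=b$ times. So $y$ is
$(b,2s)$-linear, a contradiction. This proves (I2) for $j+1$.

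No vertex has depth $p+1$. So every component of $K_{p+1}$ has at most
$c_{p+1}$ vertices. The expansion $K_{p+1}^*$ has a solution: either no strip
was ever cut and it is $G$, or it belongs to $\G$ and has at least $N$
vertices. Each component is gathered by one host, which chooses a solution of
its expansion. Undoing the cuts with Lemma~\ref{lem:cut}, from the last stage
to the first, gives a solution of $G$.

It remains to count rounds. Take $t^*$ so large that, at every stage, a
$t^*$-coloring of $G$ separates the hosts within each strip and within each
final component, and yields the $s$-coloring needed by Lemma~\ref{lem:select}.
Here a vertex of $K_j$ is colored by the color of its host together with its
number at that host. By (I1), such a $t^*$ is computable from the constants
above. All ties are broken by colors.

The sizes of the tiles depend on $T$ and $N$, but each tile is stored at a
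single host. All communication is over distances in the skeletons that are
bounded by our constants. So the number of rounds has a computable bound $T^*$
that does not depend on $A$. The whole procedure is a rule as required in (ii).
\qed

\section{The Complexities below $n^{1/k}$}

We can now answer Question 3.

\begin{theorem}\label{thm:tri}
Let $\G\in\Ak$ with $k\geq1$. Suppose $\Pi$ has a deterministic or randomized
$o(n^{1/k})$-round algorithm on $\G$. Then its deterministic and randomized
complexities on $\G$ are both $O(1)$ or both $\Theta(\log^*n)$. It is decidable
whether the assumption holds.
\end{theorem}

\begin{proof}
We first show that the deterministic complexity is $O(\log^*n)$. For a
deterministic algorithm this is Theorem~\ref{thm:chang}. For a randomized one
we use the reduction to the local lemma from~\cite{CP19}.

Let the algorithm take $T(n)=o(n^{1/k})$ rounds. By the growth bound in
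Theorem~\ref{thm:chang}, fix $N$ such that balls of radius $2(T(N)+r)$ have at
most $N/12$ vertices. On an instance with at least $N$ vertices, run the
algorithm for size $N$. Consider the event that the labeling of $B(x,r)$ is not
allowed. As in Lemma~\ref{lem:rule}, it has probability at most $1/N$. There
are finitely many balls of radius $T(N)$, so we can approximate the algorithm
by one that reads a bounded number of random bits and raises this probability
to at most $2/N$.

Each event shares variables with at most $N/12$ others, and
$e\cdot(2/N)\cdot(N/12)<1/2$. The dependency graph is a fixed power of the
instance. So Theorem~\ref{thm:lll} solves $\Pi$ deterministically in
$\log^{O(1)}n$ rounds, and Theorem~\ref{thm:chang} improves this to
$O(\log^*n)$.

If the deterministic complexity is not $O(1)$, then by Theorem~\ref{thm:gap}
every algorithm, deterministic or randomized, needs $\Omega(\log^*n)$ rounds.
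Finally, we have just shown that the assumption is equivalent to condition (i)
of Theorem~\ref{thm:decide}. \qed
\end{proof}

\section{Extensions}

The proofs give somewhat more than we have stated.
\begin{enumerate}
\item Theorem~\ref{thm:gap} does not need closure under minors. It holds for
every class of bounded pathwidth that is closed under induced subgraphs.
\item The constant $42(p+1)^3$ depends neither on the problem nor on the degree
bound. These affect only $N_0$.
\item The algorithm in Theorem~\ref{thm:method} only compares identifiers. So
it works with identifiers from an arbitrarily large range.
\item Theorem~\ref{thm:method} does not use pathwidth. It applies to every
class that is closed under induced subgraphs and has anchorings with the two
properties.
\end{enumerate}

\section{Related work}

The closest work is that of Chang~\cite{Chang24}, discussed in the
introduction. The gaps that follow from applying Ramsey's theorem to whole
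balls were worked out by Chang and Pettie~\cite{CP19}, building
on~\cite{NS95}.

Grunau et al.~\cite{GRB22} prove the gap below $\log^*n$ on trees by round
elimination. Their theorem assumes an algorithm for all trees, so it does not
cover ours even when $\G$ consists of forests. On oriented grids they let all
vertices with a common coordinate share an identifier, which lowers the number
of identifiers in a ball. Our anchors have the same purpose, but they must be
found without coordinates or an orientation. The observation that long shortest
paths may run along few routes also underlies the skeleton dimension of
Kosowski and Viennot~\cite{KV17}.

Balliu et al.~\cite{BBCORS19} decide the complexity of LCLs on paths and cycles
with inputs, and show that this is PSPACE-hard. Chang and Pettie~\cite{CP19}
decide, on trees, whether the complexity is $O(\log n)$ or polynomial. Pumping
a part, fixing labels in its middle and duplicating it are taken from their
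work. In both papers the parts to be pumped lie along paths of a tree or a
cycle, so the selection problem of Lemma~\ref{lem:select} does not arise.

We assume that the vertices know $n$. Balliu et al.~\cite{BBKOPS26} show that
on trees the possible complexities depend on what is known about the size of
the network.

\section{Summary}

We asked which complexities below the polynomial range occur on minor-closed
classes of bounded pathwidth. They are $O(1)$ and $\Theta(\log^*n)$, as Chang
conjectured, with or without randomness. One can also decide whether a given
problem has one of these two complexities.

Both proofs stratify the vertices by the pathwidth of their neighborhoods, and
replace what an algorithm sees by a contraction from a finite set. Two
questions remain open. One is whether the gap below $\log^*n$ holds for all
classes of bounded treewidth, or for planar graphs. The other is whether $O(1)$
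can be told apart from $\Theta(\log^*n)$ effectively on classes of bounded
pathwidth.

\end{document}
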